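\documentclass[12pt]{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bergman kernels of complex ellipsoids]{The Bergman kernel of a
  complex ellipsoid: integral formulas and a criterion for zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Boas, Fu, and Straube asked for which exponents the domain
  \(|z_1|^{2/p_1}+\dots+|z_n|^{2/p_n}<1\) has a zero-free Bergman
  kernel function. We give an exact criterion in every sufficiently
  large dimension, valid outside an exponentially thin set of
  exponents, and also in dimension two when one exponent is large.
  The zero-free exponents asymptotically fill the cube
  \(|p_j-1|\le n^2 2^{-n-1}\).
\end{abstract}

\maketitle

\section{Introduction}
We make two points in this paper. One is that the Bergman kernel
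function of the complex ellipsoid
\[
\Omega_\p=\{z\in\C^n: |z_1|^{2/p_1}+\dots+|z_n|^{2/p_n}<1\}
\]
is, for exponents near~\(1\), a superposition of translates of a
single power function. The other is that this superposition can be
controlled well enough to locate the exact exponents at which zeroes
first appear.

A domain whose Bergman kernel function never vanishes is called a Lu
Qi-Keng domain, after \cite{Lu}. Boas, Fu, and Straube \cite{BFS}
found convex ellipsoids without this property, and they asked for a
characterization of the vectors~\(\p\) for which \(\Omega_\p\) has it.
The question is repeated as the concluding problem of Boas's survey
\cite[Problem~6]{Boas}. Earlier exact answers rest on formulas in
closed form, which are available for special exponents, for instance
when all but one of them equal~\(1\); see \cite{BFS, Demmad, Park,
  ZhangYin}. Engli\v s \cite{Englis} showed that zeroes can be produced
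in Hartogs domains by making the dimension of the fiber large. Here we
let all the exponents vary independently.

The answer involves the function of one variable
\[
f_{p,q}(x)=\sum_{k=1}^\infty \frac{\Gamma(1+q+pk)}{\Gamma(pk)}\,x^{k-1},
\]
which is a multiple of the Bergman kernel of the unit disc for the
weight \((1-|z|^{2/p})^q\), and the numbers
\[
q_j=\sum_{i\ne j}\max(1,p_i).
\]
We will prove the following three statements.

\smallskip\noindent\textbf{(A)} \emph{When \(q\) is sufficiently
  large, the numbers \(p>0\) for which \(f_{p,q}\) has no zeroes in
  the unit disc form an interval \([p_-(q),p_+(q)]\), and}
\[
p_\pm(q)=1\pm(1+o(1))\,q^2\,2^{-q-2}.
\]
\emph{The number \(p_+(q)\) is the smallest root \(p>1\) of the
  equation \(f_{p,q}(-1)=0\).}

\smallskip\noindent\textbf{(B)} \emph{When \(q\) is sufficiently
  large, \(\Omega_{(p,q)}\) is a Lu Qi-Keng domain in~\(\C^2\) if and
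  only if \(p_-(q)\le p\le p_+(q)\).}

\smallskip\noindent\textbf{(C)} \emph{Let \(n\) be sufficiently large.
  If \(\Omega_\p\) is a Lu Qi-Keng domain, then}
\begin{equation}\label{criterion}
  p_-(q_j)\le p_j\le p_+(q_j)\qquad (1\le j\le n).
\end{equation}
\emph{Conversely, \eqref{criterion} implies that \(\Omega_\p\) is a Lu
  Qi-Keng domain, except possibly when two or more exponents are less
  than~\(1\) and, in addition, \(p_j<p_-(q_j)+3^{-n}\) for some~\(j\).
  There are exceptional exponents for which the converse does fail.}
\smallskip

Thus \eqref{criterion} is necessary and sufficient whenever at most
one exponent is less than~\(1\), and the exceptional set occupies a
fraction \(O((2/3)^n)\) of the region~\eqref{criterion}. The set of
all Lu Qi-Keng exponents lies between two cubes of the form
\(|p_j-1|\le(1\pm o(1))n^22^{-n-1}\). In high dimensions, for example,
the ball is the only Lu Qi-Keng domain of the form
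\(\sum|z_j|^{2m_j}<1\) with integers~\(m_j\), contrary to an assertion
in the preprint \cite[\S4]{Krantz}.

These results do not settle the problem in every dimension. Besides
the exceptional set, they leave open a bounded set of exponents in
each of finitely many dimensions; see~\S\ref{sec:remarks}.

\section{Integral formulas for the Bergman kernel}
Expansion in monomials shows that the Bergman kernel function
of~\(\Omega_\p\) is a constant multiple of
\(K(z_1\bar w_1,\dots,z_n\bar w_n)\), where
\[
K(x)=\sum_{k_1,\dots,k_n\ge1}\Gamma\Bigl(1+\sum_j p_jk_j\Bigr)
\prod_j\frac{x_j^{k_j-1}}{\Gamma(p_jk_j)},
\]
and \(x\) runs over the whole domain \(\sum|x_j|^{1/p_j}<1\). Since
\(K(0)\ne0\), the zero set contains no coordinate hyperplane. So if
\(K\) has a zero, then it has one with every \(x_j\ne0\).

Let \(E_{p,\beta}(s)=\sum_{k\ge0}s^k/\Gamma(pk+\beta)\) be the
Mittag-Leffler function. Termwise integration gives
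\begin{align}
  \Lambda^{-1-\sum p_j}K(x_1\Lambda^{-p_1},\dots,x_n\Lambda^{-p_n})
  &=\int_0^\infty e^{-\Lambda t}\prod_j
    t^{p_j}E_{p_j,p_j}(x_jt^{p_j})\,dt,\label{laplace}\\
  \Lambda^{-1-q-p}f_{p,q}(x\Lambda^{-p})
  &=\int_0^\infty e^{-\Lambda t}\,t^{q+p}E_{p,p}(xt^p)\,dt
    \label{laplace1}
\end{align}
when \(\re\Lambda\) exceeds \(\sum|x_j|^{1/p_j}\) and \(|x|^{1/p}\)
respectively. Formulas like~\eqref{laplace} go back to Bonami and
Lohou\'e \cite{BL}, and Kamimoto \cite{Kamimoto} used them for
boundary asymptotics. We also need two classical formulas, obtained by
Laplace inversion (see \cite{Simon}). If \(0<p<2\) and \(s>0\), then
\begin{equation}\label{ML}
\begin{split}
  ps^{p-1}E_{p,p}(s^p)&=e^s+\int_0^\infty e^{-rs}\sigma(r)\,dr,\\
  pE_{p,1}(s^p)&=e^s-\int_0^\infty e^{-rs}\sigma(r)\,\frac{dr}{r},
\end{split}
\end{equation}
where
\[
\sigma(r)=\sigma_p(r)=\frac{p\sin\pi p}{\pi}\cdot
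\frac{r^p}{(1-r^pe^{i\pi p})(1-r^pe^{-i\pi p})}.
\]

From these we derive four principles. Restriction gives a necessary
condition for the absence of zeroes. Superposition rewrites the
kernel, concentration estimates the resulting integral, and
localization says where a zero can be. The letters \(C\) and~\(c\)
denote positive absolute constants. We prove asymptotic statements
along arbitrary sequences of data, passing to subsequences freely, so
they hold uniformly.

\subsection{Restriction}\label{sec:restriction}
\emph{If \(\Omega_\p\) is a Lu Qi-Keng domain, then each
  \(f_{p_j,q_j}\) is zero-free in the unit disc. Moreover, if
  \(f_{p,q}\) is zero-free there, then \(p\le2\) when \(q\ge2\), and
  \(p\le\sqrt2\) when \(q\ge3\).}

The deflation identity of \cite{BFS} gives the first statement with
\(\sum_{i\ne j}p_i\) in place of~\(q_j\). The maximum in the
definition of~\(q_j\) makes a difference. It shows, for example, that
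the kernel of \(|z_1|+|z_2|^{2m}+|z_3|^{2m}+|z_4|^{2m}<1\) has zeroes
for every~\(m\).

For the proof, put \(x_i=0\) if \(i\ne j\) and \(p_i\ge1\). Put
\(x_i=b^{p_i}\) for the remaining indices \(i\ne j\), say \(m\) of
them, and take \(\Lambda=1+mb\) in~\eqref{laplace}. When \(p<1\), the
function \(\sigma\) is positive, so by~\eqref{ML} the quantity
\(pb^{p-1}e^{-bt}t^pE_{p,p}(b^pt^p)\) decreases to~\(t\) as
\(b\to\infty\). Hence suitable multiples of~\eqref{laplace} converge
to \(f_{p_j,q_j}(x_j)\), locally uniformly for \(|x_j|<1\), and
Hurwitz's theorem applies.

Next, if \(f_{p,q}\) is zero-free, then it is positive on \((-1,0]\).
Take \(x=-1\) in~\eqref{laplace1}, replace \(\Lambda\) by
\(\Lambda+r\), and integrate against \(r^{q-q'-1}\,dr\). This shows
that \(f_{p,q'}\) is positive on \((-1,0]\) when \(0<q'<q\). It
remains to evaluate two rational functions:
\[
f_{p,2}(-1)=\tfrac18p(4-p^2),\qquad f_{p,3}(-1)=\tfrac34p(2-p^2).
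\]

\subsection{Superposition}\label{sec:super}
Write \(\delta=p-1\) and \(p^*=\max(1,p)\), and suppose that
\(|\delta|\le1/50\). Every \(x\ne0\) equals \(u^p\) for some \(u\) on
the Riemann surface of the logarithm with \(|\arg u|\le\pi+1/10\). Let
\(\theta\) be the point of \([-\pi/4,\pi/4]\) nearest to \(\arg u\).
Let \(\gamma\) be the path that runs along the segment from \(0\)
to~\(u\) and then along the ray from~\(u\) in the direction
\(e^{i\theta}\). We write \(Z=yu\) on the segment and \(Z=(1+r)u\) on
the ray, where \(\arg r=\theta-\arg u\), so that
\(|\arg r|\le4\pi/5\). If \(\|Z\|\) denotes the arc length from \(0\)
to~\(Z\), then
\begin{equation}\label{right}
  d+\re Z\ge\|Z\|/\sqrt2\quad\text{on }\gamma,
  \qquad\text{where } d=|u|-\re u.
\end{equation}

There are complex measures \(\mu\) and \(\tilde\mu\) on~\(\gamma\)
such that
\begin{equation}\label{measures}
  t^pE_{p,p}(u^pt^p)=a\,t^{p^*}\!\int e^{(u-Z)t}\,d\mu(Z)
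  =\tilde a\,t\int e^{(u-Z)t}\,d\tilde\mu(Z).
\end{equation}
Namely, \(\tilde a=u^{-\delta}/p\), and \(\tilde\mu\) consists of a
unit mass at~\(0\) together with \(\sigma(r)\,dr\) on the ray. If
\(p\le1\), then \(a=\tilde a\) and \(\mu=\tilde\mu\). If \(p>1\), then
\(a=1/(p\Gamma(p))\), and \(\mu\) equals \(\delta y^{\delta-1}\,dy\)
on the segment and \(h(r)\,dr\) on the ray, where
\[
h(r)=-\frac1r\int_0^1\sigma\Bigl(\frac{r}{1-y}\Bigr)\,
\delta y^{\delta-1}\,dy.
\]
For \(u>0\), formula~\eqref{measures} follows from~\eqref{ML} and the
beta integral
\[
\Gamma(p)E_{p,p}(s^p)=\int_0^1E_{p,1}((1-y)^ps^p)\,\delta
y^{\delta-1}\,dy\qquad(p>1).
\]
Since \(\sigma\) is holomorphic for \(|\arg r|\le4\pi/5\), rotating
the ray gives the general case. Notice that \emph{\(\mu\) is a
  positive measure on a straight ray when \(|\arg u|\le\pi/4\).}

In the sector \(|\arg r|\le4\pi/5\), we have
\(|\sigma(r)|\le C|\delta|\min(|r|,1/|r|)^p\). Splitting the integral
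for~\(h\) at \(y=1/2\) gives \(|h(r)|\le C\delta\) for \(|r|\le1\).
For \(|r|\ge1\),
\begin{equation}\label{tails}
\begin{split}
  \sigma(r)&=-\delta r^{-p}\bigl(1+O(|\delta|+|r|^{-1/2})\bigr),\\
  h(r)&=\delta r^{-p-1}\bigl(1+O(\delta+|r|^{-1/2})\bigr).
\end{split}
\end{equation}
Put \(\tilde\omega(\ell)=\max(1,\ell/|u|)^{-\delta}\). Let
\(\omega=\tilde\omega\) if \(p\le1\), and let
\(\omega(\ell)=\min(1,\ell/|u|)^\delta\) if \(p>1\). Multiplying
\(\ell\) by \(\tau\ge1\) changes these functions by a factor of at
most \(\tau^{|\delta|}\). Integration of~\eqref{tails} over the arc
\(\gamma_\ell=\{\|Z\|\le\ell\}\) shows that
\begin{equation}\label{mass}
  \frac{\mu(\gamma_\ell)}{\omega(\ell)},\quad
  \frac{|\mu|(\gamma_\ell)}{\omega(\ell)},\quad
  \frac{\tilde\mu(\gamma_\ell)}{\tilde\omega(\ell)}
  \quad\text{all equal } 1+O(\delta).
\end{equation}
(For \(\tilde\mu\) with \(p>1\), integrate over the complementary arc:
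the total mass is~\(0\), by~\eqref{ML} at \(s=0\).) Also, at the point
where \(\|Z\|=\ell>0\),
\begin{equation}\label{density}
  d|\mu|\le C|\delta|\,\omega(\ell)\,d\ell/\ell,\qquad
  d|\tilde\mu|\le C|\delta|\,\tilde\omega(\ell)\,d\ell/\ell.
\end{equation}

For \(n\) variables we attach subscripts to these objects, and we write
\[
Z=\sum Z_j,\quad \|Z\|=\sum\|Z_j\|,\quad \mu=\prod\mu_j,\quad
\omega=\prod\omega_j,\quad \lambda=\Lambda-\sum u_j.
\]
We always assume that \(\re\Lambda>\sum|u_j|\), so that
\(\re(\lambda+Z)>\|Z\|/\sqrt2\) by~\eqref{right}. By Fubini's theorem,
\eqref{laplace} is a nonzero multiple of
\begin{equation}\label{I}
  I=\int(\lambda+Z)^{-N-1}\,d\mu,
\end{equation}
where \(N=\sum p_j^*\). Likewise \eqref{laplace1} is a nonzero
multiple of~\(I\) with \(n=1\) and \(N=q+p^*\).

The powers of~\(2\) in our results come from the inequality
\begin{equation}\label{two}
  \Bigl|\frac{\lambda}{\lambda+Z}\Bigr|\le
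  2\min\Bigl(1,\frac{|\lambda|}{\|Z\|}\Bigr).
\end{equation}
Only the bound by~\(2\) needs proof. Put \(y_j=1\) if \(Z_j\) is on
its ray, and let \(\lambda'=\lambda+\sum y_ju_j\). Then
\(\lambda+Z-\lambda'\) lies in the sector \(|\arg|\le\pi/4\), and
\begin{equation}\label{lambdaprime}
  \re\lambda'>\sum y_j|u_j|+\sum(1-y_j)d_j.
\end{equation}
So \(|\lambda|\le(1+\cos\psi)|\lambda'|\), where
\(\psi=|\arg\lambda'|\). The ratio in~\eqref{two} is therefore at most
\(1+\cos\psi\) when \(\psi\le\pi/4\), and at most
\((1+\cos\psi)/\cos(\psi-\pi/4)<1.9\) otherwise.

This argument also identifies the extremal case. \emph{If the ratio
  in~\eqref{two} tends to~\(2\), while
  \(\sum_{j\ge2}\|Z_j\|=o(|\lambda|)\), then}
\begin{equation}\label{antipodal}
  u_1/|u_1|\to-1\quad\text{and}\quad \lambda/|u_1|\to2.
\end{equation}
Indeed, we must have \(\psi\to0\) and \(y_1u_1/|\lambda'|\to-1\), and
then \eqref{lambdaprime} forces \(y_1\to1\).

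\subsection{Concentration}\label{sec:conc}
\emph{Suppose that every \(|\delta_j|\le\eps\le1/50\), where
  \(n\eps\log(1/\eps)\) is sufficiently small. Let \(\ell>0\), and let
  \(G\) satisfy}
\[
|G(Z)-G(0)|\le B\|Z\|/\ell,\qquad |G(Z)|\le B\min(1,\ell/\|Z\|)
\]
\emph{on the product of the paths. Then}
\begin{equation}\label{conc}
  \frac1{\omega(\ell)}\int G\,d\mu=G(0)+O\bigl(Bn\eps\log(1/\eps)\bigr).
\end{equation}
\emph{When \(n=1\), the same holds for \(\tilde\mu\) and
  \(\tilde\omega\).}

For example, by~\eqref{two} we may take
\(G=(\lambda/(\lambda+Z))^{N+1}\), with \(\ell=|\lambda|\) and
\(B=CN2^N\). Hence in every fixed dimension, the exponents close
enough to \((1,\dots,1)\) give Lu Qi-Keng domains.

To prove~\eqref{conc}, let \(P_\tau\) be the set where every
\(\|Z_j\|\le\tau\ell\). By~\eqref{mass}, both \(\mu(P_\tau)\) and
\(|\mu|(P_\tau)\) equal \(\omega(\ell)\exp O(n\eps(1+|\log\tau|))\).
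On \(P_\eps\), we have \(G=G(0)+O(Bn\eps)\). Relative to
\(\omega(\ell)\), the set \(P_1\setminus P_\eps\) has mass
\(O(n\eps\log(1/\eps))\). The set \(P_{2^{k+1}}\setminus P_{2^k}\), on
which \(|G|\le B2^{-k}\), has mass \(O(n\eps(k+1)2^{k/2})\). Summing
over \(k\ge0\) gives~\eqref{conc}. For \(\tilde\mu\), estimate
\eqref{density} shows that \(\int G\,d\tilde\mu\) differs from
\(G(0)\tilde\mu(\gamma_\ell)\) by at most
\[
CB\eps\int_0^\infty\min(t/\ell,\ell/t)\,\tilde\omega(t)\,\frac{dt}t
\le CB\eps\,\tilde\omega(\ell).
\]

\subsection{Localization}\label{sec:local}
From now on, \(\eps=N^32^{-N}\). \emph{Consider a sequence of
  integrals~\eqref{I} with \(N\to\infty\), \(n\le N\), and
  \(|\delta_j|\le\eps\). Along a subsequence, either}
\begin{equation}\label{main}
  I=(1+o(1))\,\lambda^{-N-1}\omega(|\lambda|),
\end{equation}
\emph{or else \eqref{antipodal} holds after the variables are
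  renumbered.}

To see this, put \(\ell=|\lambda|N^{-3}\), so that
\(\omega(\ell)\sim\omega(|\lambda|)\). Split
\(\lambda^{N+1}I/\omega(\ell)\) into parts according to the set \(S\)
of indices~\(j\) for which \(\|Z_j\|>\ell\). When \(S\) is empty, the
integrand \((\lambda/(\lambda+Z))^{N+1}\) is \(1+O(1/N)\), so this
part tends to~\(1\) by~\eqref{mass}. By~\eqref{density},
\[
\int_{\|Z_j\|>\ell}\min(1,|\lambda|/\|Z_j\|)\,d|\mu_j|
\le C\eps(\log N)\,\omega_j(\ell).
\]
So by~\eqref{two}, the parts with two or more indices in~\(S\) total
at most \(C2^N\sum_{k\ge2}(Cn\eps\log N)^k\), which tends to~\(0\).
The parts with one index total at most \(Cs^Nn\eps\log N\), where
\(s\) is the supremum of \(|\lambda/(\lambda+Z)|\) over those parts.
Either this bound tends to~\(0\), or \(s\to2\) along a subsequence,
and then \eqref{antipodal} holds.

\section{Zeroes of the Bergman kernel}
We begin with the functions \(f_{p,q}\), and then show that they
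govern the zeroes in several variables.

\subsection{Weighted discs}\label{sec:disc}
We prove~(A). By~\S\ref{sec:restriction} we may assume that
\(p\le\sqrt2\). Put \(M=q+2\). Formulas \eqref{laplace1}
and~\eqref{ML} give
\begin{gather*}
  f_{p,q}(v^p)=\frac{\Gamma(M)}{p}\,v^{1-p}(1-v)^{-M}J(v),\\
  J(v)=1+(1-v)^M\int_0^{\infty}(1+\rho)^{-M}\sigma(\rho/v)\,
  \frac{d\rho}{v}.
\end{gather*}
This continues analytically to \(|\arg v|\le0.41\pi\), for the poles
of~\(\sigma\) satisfy \(|\arg r|\ge(\sqrt2-1)\pi\). When
\(|\delta|\le1/50\), it continues to \(|\arg v|\le\pi+1/10\) if the
ray of integration is turned through the angle~\(\theta\)
of~\S\ref{sec:super}. In particular, \(f_{p,q}\) then extends
across~\(-1\). If \(p=1\), then \(J=1\), so assume that \(p\ne1\).

On the sectors involved,
\[
\frac{r\sigma'(r)}{\sigma(r)}=p+\sum_\pm
\frac{p}{r^{-p}e^{\pm i\pi p}-1}
\]
is bounded, and it is \(p+O(1/\log(1/|r|))\) for small~\(r\). Both
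statements are uniform in~\(p\), even as \(p\to0\). Thus
\(\sigma(\tau/(Mv))/\sigma(1/M)\) is asymptotic to \((\tau/v)^p\) and
is bounded by \(C(|\tau|^{-1/2}+|\tau|^C)\). Substituting
\(\rho=\tau/M\), we find by dominated convergence that
\begin{equation}\label{J}
  J(v)=1-(\sgn\delta)\,A\Bigl(\frac{1-v}2\Bigr)^Mv^{-p-1}(1+o(1))
\end{equation}
for \(1/3\le|v|\le2\), where \(A=2^M\Gamma(p+1)|\sigma(1/M)|/M\). The
formula for~\(\sigma\) shows that
\[
c\,2^M|\delta|M^{-p-1}(\log M)^{-2}\le A\le C2^M.
\]
Consequently \(|\delta|\le\eps\) when \(A\) is bounded (here
\(N=q+p^*\)). When \(|\delta|\le\eps\), the same formula gives
\(A\sim2^M|\delta|/M^2\).

Suppose first that \(A\to\infty\). If \(|\delta|>1/50\), follow the
arc \(|v|=0.99\) from argument~\(0\) to argument~\(0.4\pi\), where
\(|1-v|>1.1\). Otherwise follow the upper half of the circle
\(|v|=1/2\) from \(1/2\) to~\(-1/2\), and then the segment to~\(-1\).
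By~\eqref{J}, the quantity \(|J-1|\) tends to~\(0\) at the start of
the path and to~\(\infty\) at the end. It equals~\(1\) at some
point~\(v_1\) of the path, and \(M(1-|v_1|)\to\infty\). Along a
subsequence, \(J(v_1+\tau/M)\) converges locally uniformly to a
function \(1+\alpha e^{\beta\tau}\) with \(\alpha\beta\ne0\). So \(J\)
has zeroes with \(|v|<1\).

Suppose next that \(A\) has a finite limit~\(A_\infty\). Then
\begin{equation}\label{Jlimit}
  J(-1+2\tau/M)\to1-(\sgn\delta)A_\infty e^{-\tau},
\end{equation}
so again there are zeroes with \(|v|<1\) if \(A_\infty>1\). By
localization, all zeroes with \(|v|<1\) and \(|\arg v|\le\pi/p\) tend
to~\(-1\). Hence \eqref{J} shows that there are none if
\(A_\infty<1\).

It remains to examine the transition, so let \(A\le2\). By conjugation
we may work in the disc \(\Delta=\{|v+1|<1/20\}\), with \(\arg v\)
near~\(\pi\). There \(J=1-e^L\), where
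\begin{equation}\label{L}
  L'(v)=-\frac M{1-v}-\frac{p+1}v+o(1).
\end{equation}
In particular, \(L\) is injective on~\(\Delta\). We record three
consequences.

(i) \emph{If \(v\to-1\) and \(J(v)\to0\), then \(J\) has a zero within
  distance \(|J(v)|\) of~\(v\).} This is immediate from~\eqref{L}.

(ii) \emph{A zero \(v\) in~\(\Delta\) moves with~\(p\) in such a way
  that \(d|v|/d\log|\delta|\le-1/M\).} Indeed,
\(\partial_p\log\sigma(r)=1/\delta+O(1+|\log|r||)\), so
\(\partial_pL=1/\delta+O(\log M)\). Therefore
\(dv/d\log|\delta|\sim(1-v)/M\).

(iii) \emph{If \(p>1\) and \(1/2\le A\le2\), then \(J\) has a zero
  \(v_0=-1+O(1/M)\) with argument \(\pi/p\), and all its other zeroes
  in~\(\Delta\) satisfy \(|v|\ge|v_0|+c/M^2\).} The zero \(v_0\)
exists by~\eqref{Jlimit}, since \(f_{p,q}\) is real on the negative
axis. Let \(R(\alpha,\psi)=\re L(v_0e^{\alpha+i\psi})\), which
vanishes at every zero. By~\eqref{L}, the derivative
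\(\partial R/\partial\alpha\) lies between \(cM\) and~\(CM\), and
\[
-CM\psi^2-o(1)|\psi|\le R(0,\psi)\le-cM\psi^2+o(1)|\psi|.
\]
So a zero with \(|\psi|\ge1/M\) has \(\alpha\ge c/M^2\). A zero with
\(|\psi|<1/M\) has \(\alpha=O(M^{-2})\) and \(|L(v)-L(v_0)|<2\pi\), so
it is~\(v_0\).

By~(ii), a zero in the unit disc stays there as \(|\delta|\) increases
through the transition range. By Hurwitz's theorem, the zero-free
exponents form a closed set. They therefore form an interval, at whose
endpoints \(A\to1\). By (ii) and~(iii), the right endpoint is the
first value of \(p>1\) at which \(f_{p,q}(-1)=0\). This proves~(A).

\subsection{Two-dimensional ellipsoids}
The necessity in~(B) follows from restriction. If the sufficiency
fails, then there is a sequence with \(q\to\infty\),
\(p_-(q)\le p\le p_+(q)\), and \(K(u^p,x_2)=0\), where \(u\ne0\) and
\(b:=|x_2|^{1/q}\) satisfies \(0<b<1-|u|\). Put \(\lambda=1-u\). By
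\eqref{laplace} and~\eqref{measures}, we have
\(\int\Phi(\lambda+Z)\,d\tilde\mu=0\), where
\[
\Phi(\zeta)=\frac{d^2}{d\zeta^2}\frac1{\zeta^q-x_2}
=q\zeta^{-M}\,\frac{q+1+(q-1)Y(\zeta)}{(1-Y(\zeta))^3},
\qquad Y(\zeta)=\frac{x_2}{\zeta^q}.
\]

Since \(\re(\lambda+Z)>b+\|Z\|/\sqrt2\), we have
\begin{align*}
  1-|Y(\lambda+Z)|&\ge c\min(1,q\|Z\|/b),\\
  |Y(\lambda+Z)-Y(\lambda)|&\le\min(2,q\|Z\|/b).
\end{align*}
It follows that \(|1-Y(\lambda)|\le C|1-Y(\lambda+Z)|\), and that
\(|\lambda+Z|\,|1-Y(\lambda+Z)|\ge c\|Z\|\). Put
\(\ell=|\lambda|\,|1-Y(\lambda)|\) and
\(s=\sup_\gamma|\lambda/(\lambda+Z)|\). The numerator
\(q+1+(q-1)Y\) has modulus between \(2\) and~\(2q\), so
\[
|\Phi(\lambda+Z)/\Phi(\lambda)|\le Cqs^M\min(1,\ell/\|Z\|).
\]
This quotient is also holomorphic and bounded by \(Cq\) in the disc
\(|Z|\le c\ell/q^2\). Hence concentration applies to it with
\(B=Cq^3s^M\), and the error term is \(O(q^7(s/2)^M)\). Since the
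integral vanishes, \(s\to2\). By~\eqref{antipodal}, we have
\(u\to-1\), and so \(b\to0\).

Now \(|\lambda+Z|\ge1\) on the support of~\(\tilde\mu\), and
\(\Phi(\zeta)=q(q+1)\zeta^{-M}(1+O(b^q))\) when \(|\zeta|\ge1\). Since
\(\int(\lambda+Z)^{-M}\,d\tilde\mu=\lambda^{-M}J(u)\), we obtain
\(|J(u)|\le C2^Mb^q=o(b)\). By~(i), the function \(J\) has a zero of
modulus less than \(|u|+b<1\). This contradicts~(A) and proves~(B).

\subsection{High-dimensional ellipsoids}\label{sec:high}
The necessity in~(C) follows from restriction and~(A). For the
sufficiency, suppose that there is a sequence of vectors~\(\p\) with
\(n\to\infty\) that satisfy~\eqref{criterion}, are not exceptional,
and have kernels with zeroes. Then \(|\delta_j|\le\eps\), and
\(N=\sum p_j^*=n+o(1)\). We will show that a zero must come from one
critical variable, and that every other variable pushes it out of the
domain.

\smallskip\noindent\emph{The critical variable.}
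We have \(I=0\), so \eqref{antipodal} holds. Rescale \(\Lambda\) and
the \(u_j\) so that \(|u_1|=1\). After conjugating if necessary,
\(u_1=e^{i(\pi+\varphi)}\) with \(\varphi\to0\). Put
\[
\lambda_1=\Lambda-\sum_{j\ge2}u_j,\qquad
F(\zeta)=\int(\zeta-u_1+Z_1)^{-N-1}\,d\mu_1(Z_1).
\]
For the rest of this subsection, sums and products run over
\(j\ge2\), including those that define \(Z\) and~\(\|Z\|\). Let
\(\nu_j=\mu_j/\omega_j(1)\) and \(\nu=\prod\nu_j\). Then
\(\lambda_1\to1\), and
\begin{equation}\label{zero}
  \int F(\lambda_1+Z)\,d\nu=0,\qquad \re\lambda_1>1+\sum d_j.
\end{equation}
By~\eqref{right}, we have \(\re(\lambda_1+Z)>1+\|Z\|/\sqrt2\).

Let \(J\), \(A\), and \(M=N+1+O(\eps)\) belong to \(f_{p_1,q_1}\), so
that \(A\le1+o(1)\). Comparing the two forms of~\eqref{measures}
gives
\begin{equation}\label{near}
  F(\zeta)=\kappa\,(\zeta-u_1)^{-M}J(u_1/\zeta)
  \qquad(|\zeta-1|<1/30),
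\end{equation}
with a constant \(\kappa\to1\). On the other hand, if \(\re\zeta>1\)
and \(\zeta\) stays away from~\(1\), then localization in one variable
gives
\begin{equation}\label{far}
  F(\zeta)=(1+o(1))(\zeta-u_1)^{-N-1}\omega_1(|\zeta|).
\end{equation}
Let \(U\) be the union of the half-plane \(\re\zeta>1\) with the part
of the disc \(|\zeta-1|<1/30\) where \(\re\zeta>1-1/N\). By \eqref{J},
\eqref{near}, and~\eqref{far},
\begin{equation}\label{Fbound}
  |F(\zeta)|\le C|\zeta-u_1|^{-N-1}\omega_1(|\zeta|)\quad\text{on }U.
\end{equation}

By \eqref{Fbound} and Cauchy's estimate, concentration applies to
\(2^NF(\lambda_1+Z)\) with \(\ell=1\) and \(B=e^{o(N)}\). So
\eqref{zero} implies that \(|J(u_1/\lambda_1)|\le2^{-N+o(N)}\). In
particular, \(p_1\ne1\). By~(i), the function \(F\) has a
zero~\(\zeta_0\) within \(2^{-N+o(N)}\) of~\(\lambda_1\), and
\(|\zeta_0|\le1\) by~\eqref{criterion}. Together with~\eqref{zero},
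this shows that
\begin{equation}\label{close}
  1-|\zeta_0|+\sum d_j\le2^{-N+o(N)},\qquad
  |\zeta_0-1|+|\lambda_1-1|\le2^{-N/3}.
\end{equation}
Evaluating \eqref{J} at \(u_1/\zeta_0\) gives
\(A\cos^M(\varphi/2)\to1\). Hence \(A\to1\) and \(N\varphi^2\to0\).

If \(p_1>1\), then \(u_1/\zeta_0\) must be the zero \(v_0\) of~(iii),
because \(|v_0|\ge1\). If \(p_1<1\), then (ii) and~\eqref{close} show
that \(p_1-p_-(q_1)\le4^{-N+o(N)}<3^{-n}\). Since \(\p\) is not
exceptional, there are only two possibilities:
\begin{equation}\label{cases}
\begin{split}
  &p_1>1\text{ and }\varphi=O(2^{-N/3}),\quad\text{or}\\
  &p_1<1\text{ and }p_j\ge1\text{ for every }j\ge2.
\end{split}
\end{equation}

\smallskip\noindent\emph{Dividing out the zero.}
Define
\[
H(\zeta)=\frac{F(\zeta)}{(\zeta-\zeta_0)F'(\zeta_0)},\qquad
T(\xi)=\Bigl(\frac2{1+\xi}\Bigr)^{N+1}
\frac{\omega_1(\xi)}{1+N|\xi-1|}.
\]
By \eqref{L} and~\eqref{near},
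\begin{equation}\label{Fprime}
  F'(\zeta_0)\sim\tfrac12M(1-u_1)^{-M},
\end{equation}
and, locally uniformly in~\(w\),
\begin{equation}\label{Hlimit}
  H(1+w/N)\to H_\infty(w):=2(e^{-w/2}-e^{-w})/w.
\end{equation}
Since \(N\varphi^2\to0\), estimates \eqref{Fbound} and~\eqref{Hlimit}
give \(|H(\zeta)|\le CT(\re\zeta)\) on~\(U\).

We also need to know that \(H\) is nearly positive along the real
axis. \emph{Suppose that \(|\arg X|\le N^{-2}\), and that either
  \(|X|\le N^{-1/2}\) or \(p_1>1\). Then}
\begin{equation}\label{positive}
  \arg H(\lambda_1+X)\to0,\qquad
  |H(\lambda_1+X)|\ge c\,T(\re(\lambda_1+X)).
\end{equation}
If \(N|X|\) is bounded, this follows from~\eqref{Hlimit}. If
\(N|X|\to\infty\), then \eqref{far} holds at \(\zeta=\lambda_1+X\)
even when \(X\to0\), for in that case \(J(u_1/\zeta)\to1\)
by~\eqref{L}. Therefore
\[
H(\zeta)\sim\frac{2\,\omega_1(|\zeta|)}{NX}
\Bigl(\frac{\zeta-u_1}{1-u_1}\Bigr)^{-N-1}.
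\]
The hypothesis ensures that \(N\varphi\min(1,|X|)\to0\), so the
quantity in parentheses equals \((1+|X|/2)(1+o(1/N))\). This
proves~\eqref{positive}.

Fix \(j\ge2\) and \(X\in\gamma_j\), and put \(\zeta=\lambda_1+X\). Let
\(Z'\) and~\(\nu'\) be formed by omitting the index~\(j\). Then
\(\re(\zeta+Z')\ge\re\zeta+\|Z'\|/\sqrt2-\sum d_i\), and \(U\)
contains the disc of radius \(c(\re\zeta)/N\) about~\(\zeta\). The
bound on~\(H\) and Cauchy's estimate thus allow us to apply
concentration to \(H(\zeta+Z')\), with \(\ell=\re\zeta\) and
\(B=CN\,T(\re\zeta)\). In the same way,
\(D:=\int H(\lambda_1+Z)\,d\nu=1+O(N^{-10})\). Consequently,
\begin{equation}\label{W}
\begin{split}
  W_j(X)&:=\frac1D\int H(\lambda_1+X+Z')\,d\nu'\\
  &\phantom{:}=H(\lambda_1+X)+O(N^{-10})\,T(\re(\lambda_1+X)).
\end{split}
\end{equation}
In particular, \(W_j(X)\) shares property~\eqref{positive}, and
\begin{equation}\label{Wbounds}
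  |W_j(X)|\le C(1+\|X\|/3)^{-N},\quad W_j(X)=1+O(N^{-10}+N\|X\|).
\end{equation}

Equation~\eqref{zero} can now be rewritten as the exact identity
\[
\lambda_1-\zeta_0=-\sum I_j,\qquad I_j=\int X\,W_j(X)\,d\nu_j(X).
\]
The left-hand side has real part greater than \(\sum d_j\). So we will
have a contradiction once we show that
\begin{equation}\label{push}
  \re I_j\ge-d_j\qquad(j\ge2).
\end{equation}
If \(p_j=1\), then \(I_j=0\). Otherwise we distinguish two cases,
writing \(u=u_j\), \(p=p_j\), and \(\delta=\delta_j\).

\smallskip\noindent\emph{Variables with \(|\arg u|\le N^{-2}\).}
Here \(\nu_j\) is a positive measure on the ray through~\(u\). If
\(p_1>1\), then \(\re(XW_j(X))\ge0\) on the whole ray
by~\eqref{positive}, and \eqref{push} follows.

If \(p_1<1\), then \(p>1\) by~\eqref{cases}, and we still have
\(\re(XW_j(X))\ge0\) for \(|X|\le N^{-1/2}\). Put \(b=\min(1,|u|)\).
The explicit density on the segment shows that the part \(|X|\le b/N\)
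contributes at least \(c\,\delta b/N\) to \(\re I_j\). Where
\(|X|=\ell\), the densities on the segment and on the ray both satisfy
\(|X|\,d\nu_j\le C\delta b\max(1,\ell)^2\,d\ell/\ell\). So
by~\eqref{Wbounds}, the part \(|X|>N^{-1/2}\) contributes only
\(O(\delta b\,e^{-c\sqrt N})\). Thus \(\re I_j>0\).

\smallskip\noindent\emph{Variables with \(|\arg u|>N^{-2}\).}
Here \(d_j\ge|u|N^{-4}/3\), so \(|u|\le2^{-N/2}\) by~\eqref{close}.
The segment and the part \(|r|\le1\) of the ray contribute
\(O(|\delta u|)\) to~\(I_j\).

Suppose that \(p>1\), so that \(\nu_j=\mu_j\). By \eqref{tails}
and~\eqref{Wbounds}, the part \(|r|\ge1/|u|\) also contributes
\(O(\delta|u|)\). The remaining part is
\[
u\int_{1\le|r|\le1/|u|}\delta r^{-p}
\bigl(1+O(N^{-10}+|r|^{-1/2}+N|ur|)\bigr)\,dr.
\]
Hence \(I_j=u(1-|u|^\delta+O(N^{-10}))\), and
\[
\re I_j+d_j=|u|-|u|^\delta\re u+O(N^{-10}|u|)
\ge|u|\bigl(N^{-4}/3-O(N^{-10})\bigr)>0.
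\]

Suppose that \(p<1\), so that \(\nu_j=|u|^{|\delta|}\mu_j\). Write
\(X=u+\rho e^{i\theta}\). For \(\rho\ge|u|\), estimate~\eqref{tails}
gives
\[
X\,d\nu_j=|\delta|\,\rho^{|\delta|}e^{i\theta}
\bigl(1+O(|\delta|+(|u|/\rho)^{1/2})\bigr)\,d\rho.
\]
Substitute \(w=N\rho e^{i\theta}\). By \eqref{Hlimit}, \eqref{W},
\eqref{Wbounds}, and dominated convergence,
\[
\frac{N I_j}{|\delta|}\to\int_0^{\infty e^{i\theta}}H_\infty(w)\,dw
=2\log2>0.
\]
This establishes~\eqref{push} in every case, and with it the
sufficiency in~(C).

\subsection{The exceptional exponents}
Finally we show that the exception in~(C) cannot be dropped. Fix a
large~\(n\), and let
\[
\p=(p_-(n-1),\,1-\eta,\,1,\dots,1)
\]
with small \(\eta>0\). Then \eqref{criterion} holds, but we claim that
the kernel has zeroes.

Letting \(p\) increase to \(p_-(n-1)\) in~\S\ref{sec:disc} shows that
\(f_{p_1,n-1}\) vanishes at a point \(u_1^{p_1}\), where \(|u_1|=1\)
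and \(u_1\) is near~\(-1\). Define \(F\) as in~\S\ref{sec:high}, so
that \(F(1)=0\). Since \(p_1<1\), formula~\eqref{J} shows that the
argument of \((1-u_1)^M\) is close to~\(\pi\), and by~\eqref{Fprime}
so is the argument of \(F'(1)\). As \(\zeta\to+\infty\), on the other
hand, \eqref{laplace1} shows that \(\arg F(\zeta)\) tends to the small
number \(\delta_1\arg u_1\). We may therefore fix \(b>1\) such that
\(\re(F(\zeta)/F'(1))<0\) for \(\zeta\ge b\).

Take \(u_2=b\), \(x_3=\dots=x_n=0\), and \(\Lambda=\zeta+b\). Then
\eqref{laplace} is a nonzero multiple of
\[
F(\zeta)+\int_0^\infty F(\zeta+b+br)\,\sigma_{1-\eta}(r)\,dr.
\]
As \(\eta\to0\), we have \(\sigma_{1-\eta}(r)/\eta\to r/(1+r)^2\). So
this function has a zero at
\[
\zeta=1-\eta\int_0^\infty\frac{F(1+b+br)}{F'(1)}\,
\frac{r\,dr}{(1+r)^2}+o(\eta).
\]
For small~\(\eta\) we get \(\re\zeta>1\), that is,
\(\re\Lambda>|u_1|+|u_2|\). The zero therefore lies inside the domain,
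and the proof of~(C) is complete.

\section{Remarks}\label{sec:remarks}
\begin{enumerate}
\item Statement~(C), together with \S\ref{sec:restriction} and the
  example in~\S\ref{sec:conc}, gives the size of the Lu Qi-Keng set in
  \emph{every} dimension \(n\ge3\). There are absolute constants \(c\)
  and~\(C\) such that the condition \(\max|p_j-1|\le cn^22^{-n}\) is
  sufficient for a zero-free kernel, and the condition
  \(\max|p_j-1|\le Cn^22^{-n}\) is necessary.

\item We have not computed how large \(n\) and \(q\) must be. The
  cases left open in low dimensions form a bounded set, since
  \(p_j\le2\) is necessary when \(n\ge3\), and (B) applies when
  \(n=2\). We expect that in every dimension, if at most one exponent
  is less than~\(1\), then \(\Omega_\p\) is a Lu Qi-Keng domain
  exactly when all the functions \(f_{p_j,q_j}\) are zero-free in the
  unit disc. Our proof needs the exponents to be close to~\(1\) and
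  does not reach this far.

\item The last example shows that the small exponents interact inside
  the exceptional set. What is the exact boundary of the Lu Qi-Keng
  set there?
\end{enumerate}

\end{document}
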